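\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\begin{document}

\begin{frontmatter}
\title{Effective action for massless Dirac spinors\\
in strong non-uniform electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop effective action of four dimensional massless Dirac fermions is
studied on a euclidean torus, in a field of arbitrary shape and large
amplitude $\lambda$. The uniform field formula is of order
$\lambda^2\log\lambda$. It is proved that the action grows at least as
$\lambda^{8/3}$ as soon as $\vec E\cdot\vec B$ changes sign. For vanishing
total topological charge, the exponent and its coefficient, which is given by
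a minimum principle for the axial current, are shown to be exact for almost
every field.
\end{abstract}
\end{frontmatter}

Integrating out a charged fermion adds to the Maxwell action the logarithm of
a Dirac determinant, whose behavior in strong fields is beyond the reach of
perturbation theory. Most of what is known about it comes from uniform fields.
After the integral formulae of Heisenberg and Euler \cite{EH} and of Schwinger
\cite{Sch}, Blau, Visser and Wipf \cite{BVW} treated special configurations by
the $\zeta$-function method. Soldati and Sorbo \cite{SS} reached general
uniform fields, for massive and massless fermions, through an expansion in
$B/E$, and called for a fuller study of the massless theory. The uniform
problem has since been solved by convergent series \cite{BS,CP}, by Barnes
functions and by the quantum dilogarithm \cite{Dunne}. For non-uniform fields,
Gravejat, Lewin and S\'er\'e \cite{GLS} proved that the uniform formula holds
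locally for massive fermions in a slowly varying magnetic field. Fry
\cite{Fry} estimated the massive determinant at large amplitude and stressed
the role of zero modes.

These results do not cover massless fermions in a general field. Local
asymptotic formulae for massless determinants, such as the one of Bismut and
Vasserot \cite{BV}, rest on a spectral gap, which is lost when
$\vec E\cdot\vec B$ changes sign. The very small eigenvalues that then appear
have been counted in the analogous two dimensional problem \cite{HSV}, but to
our knowledge their effect on the determinant has not been found for a general
four dimensional field. In this paper we compute it. It exceeds the lagrangean
of \cite{SS} by a power of the field strength, and it is non-local.

We work on the flat four-torus of unit side, with periodic or antiperiodic
spinors. Let $A$ be a $U(1)$ connection, possibly with flux, and let $\lambda$
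be a large integer. The massless Dirac operator in the field $\lambda A$ is
\begin{equation}
D=\begin{pmatrix}0&P^*\\P&0\end{pmatrix},\qquad
P=\sigma_\mu(-i\partial_\mu-\lambda A_\mu),
\end{equation}
where $\sigma_0=1$ and $\sigma_1,\sigma_2,\sigma_3$ are $i$ times the Pauli
matrices. With $E_j=F_{0j}$ and $q=\vec E\cdot\vec B/4\pi^2$, the index of $P$
is $\lambda^2\int q$. After a reflection we may suppose $\int q\ge0$. The
one-loop action is
\begin{equation}
\Gamma_\lambda(A)=\zeta'(0;PP^*),
\end{equation}
with the value $+\infty$ if $PP^*$ has a kernel. This is
$-\log|\mathrm{Det}\,D|$ with the zero modes dictated by the index left out,
as in \cite{SS}. For uniform fields the scaling property found there gives
$\Gamma_\lambda=O(\lambda^2\log\lambda)$, and the integral of the uniform
lagrangean over a non-uniform field is of the same order.

The coefficient that we shall find is
\begin{equation}
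\cC(A)=-\inf_{w\ge0}\int\Bigl(2qw+\frac{|\nabla w|^4}{12\pi^2}\Bigr)d^4x ,
\label{C}
\end{equation}
the infimum being over smooth functions. It is positive exactly when $q$ is
negative somewhere. If $\int q=0$, the condition $w\ge0$ can be dropped, and
the duality of $L^4$ and $L^{4/3}$ gives
\begin{equation}
\cC(A)=\frac34(3\pi^2)^{1/3}\min\Bigl\{\int|J|^{4/3}d^4x\ :\
\partial_\mu J_\mu=\frac{\vec E\cdot\vec B}{2\pi^2}\Bigr\}.
\label{dual}
\end{equation}
We prove that there are absolute constants $\eta>0$ and $k_0$ for which the
following statements hold, $A$ being of class $C^{k_0}$.

\begin{itemize}
\item[(i)] \emph{For every $A$,
$\ \liminf_{\lambda\to\infty}\lambda^{-8/3}\Gamma_\lambda(A)\ge\cC(A)$.}

\item[(ii)] \emph{For every $A$ with $\int q=0$ and every $k\ge k_0$,}
\begin{equation}
\inf_{\|a\|_{C^k}\le\lambda^{-k}}\Gamma_\lambda(A+a)
=\cC(A)\lambda^{8/3}+O(\lambda^{8/3-\eta}),
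\label{ii}
\end{equation}
\emph{where $a$ runs over real one-forms.}

\item[(iii)] \emph{Let $A$ be the sum of a smooth connection with $\int q=0$
and of a centered gaussian one-form with covariance $(1-\Delta)^{-s_0}$,
$s_0>k_0+4$. Then, with probability one, $\cC(A)>0$ and}
\begin{equation}
\Gamma_\lambda(A)=\cC(A)\lambda^{8/3}+O(\lambda^{8/3-\eta}).
\label{iii}
\end{equation}
\end{itemize}

The lower bound comes from a chiral rotation, the device which solves the two
dimensional problem \cite{chiral}; exponential weights are also central in
\cite{HSV}. For the upper bound we take from Hager and Sj\"ostrand \cite{HS}
the reduction to a finite determinant, the use of point potentials and the
final probability estimate. Diagonal rescaling of matrices comes from control
theory \cite{Doyle}, and its use for bounding determinants from operator
scaling \cite{Gurvits}.

Throughout the paper
\begin{equation}
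\kappa=\lambda^{2/3},\quad T=\lambda^{2\eta},\quad t=T/\kappa^2,\quad
N=\kappa^4/T,\quad \ell=\log\lambda ,
\end{equation}
so that $\lambda^2=\kappa^3$ and $\lambda^{8/3}=\kappa^4$. The constants $C,c$
are uniform for $A$ in a bounded subset of $C^{k_0}$. The exponents in factors
$T^C$ are absolute, and $\eta$ is so small that all such factors are below
$\kappa^{1/10}$.

\medskip
We begin with the chiral rotation. Let $\psi=\kappa w$, where $w$ is real,
$|\nabla w|\le C$ and $\|w\|_{C^{k_0}}\le CT^C$. Put
$P_\psi=e^\psi Pe^{-\psi}=P+i\sigma\cdot\nabla\psi$, and let $D_\psi$ be the
self-adjoint operator with blocks $P_\psi$ and $P_\psi^*$. Define
\begin{equation}
\Phi(\psi)=\int_t^\infty\frac{ds}{s}\Tr e^{-sP_\psi P_\psi^*},\qquad
\rho_\psi(s;x)=\tr\bigl[e^{-sP_\psi^*P_\psi}-e^{-sP_\psi P_\psi^*}\bigr](x,x).
\end{equation}
Suppose that $\Gamma_\lambda$ is finite. For $s\le1/\lambda$ the heat
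expansion \cite{BGV}, in units of $\lambda^{-1/2}$, gives
$\Tr e^{-sPP^*}=(8\pi^2s^2)^{-1}+\mathrm{const}\cdot\lambda^2+O(\lambda^3s)$.
Hence $\Gamma_\lambda=\Phi(0)+O(t^{-2}+\lambda^2\ell)=\Phi(0)+O(N)$. Moreover
$\partial_\tau P_{\tau\psi}=[\psi,P_{\tau\psi}]$, so by cyclicity the
$\tau$-derivative of the heat trace is
$-2s\,\partial_s\int\psi\rho_{\tau\psi}(s;x)\,d^4x$. If $\Pi_\tau$ is the
orthogonal projection on $\ker P_{\tau\psi}$, it follows that
\begin{equation}
\frac{d}{d\tau}\Phi(\tau\psi)=2\int\psi\,\rho_{\tau\psi}(t;x)\,d^4x
-2\Tr(\psi\Pi_\tau).
\label{var}
\end{equation}

We therefore need the anomaly in an axial field \cite{Bardeen}, in a regime
where $t|\nabla\psi|^2$ is large. We claim that, uniformly in $x$,
\begin{gather}
2\rho_\psi(t;x)=\kappa^3\bigl[2q-\operatorname{div}W'(\nabla w)\bigr]
+O(\kappa^{5/2}T^C),\quad
W(b)=\frac{|b|^4}{12\pi^2}+\frac{|b|^2}{4\pi^2T},\label{rho}\\
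\tr e^{-tD_\psi^2}(x,x)\le CN .\label{count}
\end{gather}
To prove this, use the radial gauge at $x$ and coordinates $y$ in units of
$\sqrt t$. Then $\sqrt tD_\psi=D_0+X_1+X_2+X_3$. Here $D_0$ has constant
coefficients, its lower block having the symbol $p=\sigma\cdot z$, with
$z=\xi+i\beta$ and $\beta=\sqrt t\,\nabla\psi(x)=O(\sqrt T)$. The terms $X_1$
and $X_2$ are the parts linear in $y$ of the gauge field and of the axial
field, and $X_3$ is the remainder. On $|y|\le T$ their $C^2$ norms are
$O(\kappa^{-1/2}T^C)$, $O(\kappa^{-1}T^C)$ and $O(\kappa^{-3/2}T^C)$.

Write $e^{-D^2}$ as a gaussian average of $\cos sD$. Propagation has unit
speed, and $\|(D+i)^{-3}\delta_0\|\le CT^C$ by interior elliptic estimates.
Thus cutting off $X=\sum X_j$ at $|y|\sim T$ changes the kernel at the origin
by $O(e^{-cT^2})$. Next write
$e^{-D^2}=(D-i)^{-3}g(D)(D+i)^{-3}$, with $g$ a Schwartz function. The
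resolvent identity and Duhamel's formula for $e^{isD}$ show that this kernel
has its first two derivatives with respect to $X\in C^2$ bounded by $CT^C$.
Its supertrace $\Sigma(X)=t^2\rho_\psi$ consequently obeys
\begin{equation}
\Sigma(X)=\Sigma(X_1)+\Sigma'(0)[X_2]+O(\kappa^{-3/2}T^C).
\label{taylor}
\end{equation}
The eigenvalues of $p^*p$ are $\xi_\parallel^2+(|\xi_\perp|\pm|\beta|)^2$, the
components being taken with respect to $\beta$. Hence
\begin{equation}
\int\frac{d^4\xi}{(2\pi)^4}\tr e^{-sp^*p}
=\frac1{4\pi^2}\Bigl(\frac{\beta^2}{s}+\frac1{2s^2}\Bigr),
\label{free}
\end{equation}
which, with the bound on the first derivative, proves (\ref{count}).

The operator $D_0+X_1$ commutes with magnetic translations, so $\Sigma(X_1)$
is a supertrace per unit volume. Its derivative in $\beta$ is the supertrace
of an anticommutator of odd operators and vanishes. At $\beta=0$ only the
lowest Landau level contributes, and $\Sigma(X_1)=t^2\lambda^2q(x)$.

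In the second term of (\ref{taylor}) we may, by linearity, take the hessian of
$\psi$ in the variable $y$ to be $\nu\otimes\nu$, with $|\nu|=1$. Let
$\Ein(u)=\int_0^u(1-e^{-s})\,ds/s$ and $Q=P\Ein'(P^*P)$, where $P$ is for the
moment the rescaled block. Then $e^{-P^*P}-e^{-PP^*}=QP^*-P^*Q$. To first
order in $X_2$ all symbols are affine in $y$ and compose by the rule
$ab-i\partial_\xi a\cdot\partial_yb$. The products cancel under the matrix
trace. If $\partial$ is the holomorphic derivative in $z$ along $\nu$, what
remains is
$-2\tr[(\sigma\cdot\nu)^*\partial Q]=-2\partial\bar\partial\tr\Ein(p^*p)$.
Therefore
\begin{equation}
2\Sigma'(0)[X_2]=-\int\frac{d^4\xi}{(2\pi)^4}\,4\partial\bar\partial
\bigl[\log|z\cdot z|^2+\tr E_1(p^*p)\bigr],
\end{equation}
where we used $\det p=z\cdot z$ and $\Ein u=\log u+\gamma_E+E_1(u)$, with
$E_1(u)=\int_1^\infty e^{-su}ds/s$. We treat the two terms as distributions.
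For $\beta\ne0$ the first contributes to the integral
\begin{equation}
\frac1{\pi^3}\int d^4\xi\,|z\cdot\nu|^2\,\delta(\xi^2-\beta^2)\,
\delta(2\xi\cdot\beta)=\frac{\beta^2+2(\beta\cdot\nu)^2}{3\pi^2}.
\end{equation}
In the second the $\xi$-derivatives integrate to zero, and (\ref{free}) gives
$1/2\pi^2$. The sum is
$(\nu\cdot\partial_\beta)^2(|\beta|^4/12\pi^2+|\beta|^2/4\pi^2)$, and this
holds at $\beta=0$ by continuity. Restoring the units, we get (\ref{rho}).

Let $I(w)=\int[2qw+W(\nabla w)]\,d^4x$. Integration of (\ref{var}) now yields
\begin{equation}
\Gamma_\lambda(A)=-\kappa^4I(w)+\Phi(\psi)+2\int_0^1\Tr(\psi\Pi_\tau)\,d\tau
+O(N).
\label{basic}
\end{equation}
For a fixed smooth $w\ge0$ the second and third terms are non-negative. This
proves (i).

\medskip
From now on $\int q=0$, so the third term of (\ref{basic}) is absent. We take
for $w$ the minimizer of $I$ with zero mean. It satisfies
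\begin{equation}
\operatorname{div}\Bigl[\Bigl(\frac{|\nabla w|^2}{3\pi^2}
+\frac1{2\pi^2T}\Bigr)\nabla w\Bigr]=2q,\qquad -I(w)=\cC(A)+O(1/T),
\label{EL}
\end{equation}
the second relation because $\|\nabla w\|_4\le C$. By Moser iteration $w$ is
bounded uniformly in $T$. Tolksdorf's theorem \cite{Tolk} says that a bounded
weak solution of $\operatorname{div}W'(\nabla w)=g$, with $g$ bounded and
$W''(b)$ comparable to $(\varepsilon+|b|)^2$, obeys a $C^{1,\alpha}$ estimate
independent of $\varepsilon\in[0,1]$. After dividing $w$ by a constant to
normalize the data, $\alpha$ is absolute. Equation (\ref{EL}) can then be read
as a linear equation with H\"older coefficients and ellipticity ratio at most
$CT$. Schauder estimates on balls of radius $cT^{-C}$ give
$\|w\|_{C^{k_0}}\le CT^C$. So $w$ is admissible, and (\ref{rho}) becomes
\begin{equation}
\rho_\psi(t;x)=O(\kappa^{5/2}T^C).
\label{balance}
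\end{equation}

Keeping this $w$, apply (\ref{basic}) to $A+a$ with
$\|a\|_{C^{k_0}}\le1/\lambda$. Since $q$ changes by $O(1/\lambda)$, we have,
with $V=-\lambda\sigma\cdot a$,
\begin{equation}
\Gamma_\lambda(A+a)=\kappa^4\cC(A)
+\Tr E_1\bigl(t(P_\psi+V)(P_\psi+V)^*\bigr)+O(N).
\label{pert}
\end{equation}
The trace is positive, which gives the lower bounds in (ii) and (iii). We must
show that a very small $a$ makes it $O(N\ell)$.

Choose orthonormal bases with $P_\psi u_j=\eps_jv_j$ and
$0\le\eps_1\le\eps_2\le\dots$. By (\ref{count}), the number $r$ of singular
values below $1$ is at most $CN$; let $\eps=\diag(\eps_1,\dots,\eps_r)$.
Replacing these $r$ values by $2$ turns $P_\psi$ into an operator $\tilde P$
whose inverse $\tilde G$ has norm at most $1$. For any complex matrix
potential with $\|V\|_\infty\le1/2$ put
\begin{equation}
\begin{gathered}
f(V)=\det\bigl[(P_\psi+V)(\tilde P+V)^{-1}\bigr]
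=\det\bigl[\tfrac12\eps+\tfrac14(2-\eps)Y(V)\bigr],\\
Y(V)_{ij}=\langle v_i,(V-V\tilde GV+\cdots)u_j\rangle,\qquad i,j\le r .
\end{gathered}
\label{f}
\end{equation}
This function is holomorphic, and $|f|\le1$ because $\|Y(V)\|\le1$. The
operator in the first determinant has norm at most $5$ and differs from $1$ by
rank at most $r$, while $\|(\tilde P+V)^{-1}\|\le2$. So the singular values
$s$ of $P_\psi+V$ obey $\sum\log_+(1/2s)\le-\log|f(V)|+r\log5$. Using
$E_1(u)\le\log_+(1/u)+3e^{-u}$ and (\ref{count}) in (\ref{pert}), we obtain
\begin{equation}
\Gamma_\lambda(A+a)\le\kappa^4\cC(A)-2\log|f(-\lambda\sigma\cdot a)|+CN\ell .
\label{upper}
\end{equation}
Statement (ii) is thus reduced to finding, for each $k$, a real $a$ with
\begin{equation}
\|a\|_{C^k}\le\lambda^{-k},\qquad
|f(-\lambda\sigma\cdot a)|\ge e^{-C_kN\ell}.
\label{goal}
\end{equation}
No estimate below involves a lower bound on $\eps$, and (\ref{f}) is
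continuous in $\eps$. We may therefore replace any vanishing $\eps_j$ by a
positive number which is sent to zero at the end.

\medskip
We shall first reach the bound (\ref{goal}) with point scatterers on a fine
lattice, and then smooth them. For $\tau\ge\kappa$ let
$G_\tau=P_\psi^*\int_0^{1/\tau^2}e^{-sP_\psi P_\psi^*}ds$. In units of
$1/\tau$ and in radial gauge, the coefficients of $P_\psi$ and their
derivatives are bounded on unit balls. The usual short-time heat kernel
estimates then give, for covariant derivatives of order $i\le8$,
\begin{equation}
\begin{gathered}
\#\{j:\eps_j\le\tau\}\le C\tau^4,\qquad
|\nabla^iu_j|+|\nabla^iv_j|\le C(\kappa+\eps_j)^{2+i},\\
|\nabla^iG_\tau(x,y)|\le C|x-y|^{-3-i}e^{-\tau|x-y|}.
\end{gathered}
\label{kernel}
\end{equation}
They also show that $G_\kappa(x,y)$ equals, up to a phase and a relative error
$O(\kappa|x-y|)$, the free propagator $\sigma^*\cdot(x-y)/2\pi^2|x-y|^4$.
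Finally, by the spectral theorem,
\begin{equation}
\tilde G-G_\tau=\sum_jg_ju_jv_j^*,\qquad |g_j|\le Ce^{-\eps_j^2/\tau^2},
\qquad\|G_\tau\|\le1/\tau .
\label{split}
\end{equation}

Take the cubic lattice of spacing $1/K$, with $K=2\lambda^{120}$ and $n=K^4$
sites, and divide it into pairs of neighbors along the first axis. Choose two
orthonormal spinor bases such that $e_a^*\sigma_\mu^*e'_b\ne0$ for all
$a,b,\mu$; generic bases will do. Let $(e_x,e'_x)$ be $(e_1,e_1')$ on the
first site of each pair and $(e_2,e'_2)$ on the second. Fixing a gauge at each
site, define
\begin{equation}
U_{xj}=\sqrt{\tfrac2n}\,e_x^*u_j(x),\quad
U'_{xj}=\sqrt{\tfrac2n}\,e_x'^*v_j(x),\quad
\tilde M_{xy}=\tfrac2n\,e_x^*\tilde G(x,y)e'_y\quad(x\ne y),
\end{equation}
and $\tilde M_{xx}=0$. The index $j$ is restricted to the $O(\lambda^{44})$
values with $\eps_j\le\lambda^{11}$. The entries of $U^*U$ are Riemann sums,
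so by (\ref{kernel}) $U^*U=1+O(\lambda^{99}/K)$. The same holds for $U'$, and
both estimates survive the removal of a fraction $O(1/K)$ of the sites. For
$\tau=\lambda^{10}$ the sampled kernel of $G_\tau$ has norm $O(1/\tau)$ by
Schur's test. Hence (\ref{split}) gives
\begin{equation}
\tilde M=U\bigl(\tfrac12\oplus\diag_{j>r}\eps_j^{-1}\bigr)U'^*
+O(\lambda^{-10}),\qquad\|\tilde M\|\le2 .
\label{Mtilde}
\end{equation}
The sampled full propagator is $M=\tilde M+U_0RU_0'^*$, where
$R=\eps^{-1}-\frac12$ and $U_0,U_0'$ consist of the first $r$ columns.

Let $\delta\le n^{-3}$ be an inverse power of $\lambda$, to be fixed later.
Among complex diagonal matrices of norm at most $\delta$, let $Z$ maximize
$|\det(1+ZM)|$, and put $M^Z=M(1+ZM)^{-1}$. There is then a real function
$\phi$ on the lattice such that
\begin{equation}
\|e^\phi M^Ze^{-\phi}\|\le\Lambda\equiv16n^2/\delta .
\label{scale}
\end{equation}
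Indeed, the determinant is a polynomial of degree at most $n$, so its maximum
grows at most by a factor $e$ when $\delta$ is increased by $\delta/n$. By
Schwarz's lemma, $\det(1+Z'M^Z)\neq0$ for all diagonal $Z'$ with
$\|Z'\|\le\delta/4n$. Suppose that (\ref{scale}) fails for every $\phi$. Then
the convex set of matrices $\Lambda^2H-M^{Z*}HM^Z$, with $H\ge0$ diagonal and
of unit trace, contains no positive definite element. By separation there is a
non-zero $X\ge0$ with $(M^ZXM^{Z*})_{xx}\ge\Lambda^2X_{xx}$ for all $x$. Let
$\xi$ be a complex gaussian vector of covariance $X$. Where $X_{xx}>0$, each
of the events $|\xi_x|^2\ge4nX_{xx}$ and
$|(M^Z\xi)_x|^2\le\Lambda^2X_{xx}/4n$ has probability at most $1/4n$. So some
$\xi\ne0$ satisfies $|\xi_x|\le(4n/\Lambda)|(M^Z\xi)_x|$ at all sites. This
means $(1+Z'M^Z)\xi=0$ with $\|Z'\|\le\delta/4n$, a contradiction.

Put $Y=U_0'^*(1+Z\tilde M)^{-1}ZU_0=O(\delta)$. The formulae for a finite rank
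perturbation read
\begin{gather}
\det(1+ZM)=\det(1+Z\tilde M)\det(1+RY),\label{det}\\
M^Z=\tilde M(1+Z\tilde M)^{-1}
+(1+\tilde MZ)^{-1}U_0(R^{-1}+Y)^{-1}U_0'^*(1+Z\tilde M)^{-1}.\label{wood}
\end{gather}

\medskip
The function $\phi$ need not be regular, but the short distance singularity of
the propagator limits its oscillation. By (\ref{wood}), and by (\ref{split})
truncated at $\eps_j=\kappa\ell$, the off-diagonal entries of $M^Z$ agree up
to $O(n^{-2})$ with those of the sampled $G_\kappa$ plus a matrix of rank at
most $r_1=C\kappa^4\ell^4$. Let $b=\log(n^2\Lambda)=O(\ell)$, and write
$|\Omega|$ for the fraction of sites in a set $\Omega$. We claim that, for any
level $\gamma$ and any lattice vector $h$ along an axis with
$0<|h|\le\kappa^{-4/3}$,
\begin{equation}
\bigl|\{x:\ \phi(x)\ge\gamma+b,\ \phi(x+h)\le\gamma\}\bigr|\le Cr_1|h|^4 .
\label{steep}
\end{equation}
It suffices to show that a $3|h|$-separated subset $x_1,\dots,x_m$ of this set
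has $m\le Cr_1$; in doing so we may assume $m\le\lambda^3$. Consider
$\mathcal B_{ij}=|h|^3e_{x_i}^*G_\kappa(x_i,x_j+h)e'_{x_j+h}$. After
multiplying the columns by phases, $\mathcal B_{ii}\ge c$. Since $|x|^{-6}$ is
summable at infinity in four dimensions,
$\|\mathcal B\|_{\rm HS}^2\le Cm$. By (\ref{scale}) all the corresponding
entries of $M^Z$ are at most $n^{-2}$. So $\mathcal B$ agrees, up to entries
$O(1/n)$, with a matrix of rank at most $r_1$. Then
$cm\le\tr\mathcal B\le C\sqrt{r_1m}$, as claimed.

Add a constant to $\phi$ so that its median is zero. For $\gamma\ge0$ let
$\Omega=\{\phi>\gamma+b\}$, and suppose that $\vartheta=|\Omega|\ge1/K$.
Averaging over the shifts $h_0$ in a lattice cube of volume at least
$2\vartheta$, we find one with $|h_0|\le C\vartheta^{1/4}$ and
$|\Omega\setminus(\Omega-h_0)|\ge\vartheta/2$. If $d\le\vartheta^{1/4}$ is a
multiple of $1/K$, then $h_0$ is a sum of at most $C\vartheta^{1/4}/d$ lattice
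vectors along the axes, with lengths in $[d,2d]$. By subadditivity one of them
has $|\Omega\setminus(\Omega-h)|\ge c\vartheta^{3/4}d$. Together with
(\ref{steep}), this gives
\begin{equation}
|\{\gamma<\phi\le\gamma+b\}|\ge c\vartheta^{3/4}d-Cr_1d^4
\ge c'\vartheta\,r_1^{-1/3},
\end{equation}
if $d$ is a small constant times $\vartheta^{1/4}r_1^{-1/3}$, a quantity much
larger than $1/K$. Each increase of the level by $b$ thus divides the volume
by $1+c'r_1^{-1/3}$, until it falls below $1/K$. The same applies to $-\phi$.
Apart from a fraction $2/K$ of the sites we therefore have
\begin{equation}
|\phi|\le Cr_1^{1/3}b\,\ell\le L\equiv\kappa^{4/3}\ell^4 .
\label{osc}
\end{equation}
Discard every pair containing a site where (\ref{osc}) fails, and every pair
whose two values of $\phi$ differ by more than $2b$. By (\ref{steep}), with
$|h|=1/K$ and $\gamma$ running over the multiples of $b$ in $[-L,L]$, only a
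fraction $O(1/K)$ is lost. Let $\hat M$ be the restriction of $M^Z$ to the
remaining sites. It still obeys (\ref{scale}).

\medskip
We now compare $\phi$ with the zero function by convexity. For a matrix with
singular values $s_1\ge s_2\ge\dots$ let $\Psi=\frac12\sum_jE_1(t/s_j^2)$. The
function $\Psi(e^{\phi}\hat Me^{-\phi'})$ is convex in $(\phi,\phi')$. In
fact, $\sum_{j\le m}\log s_j$ is convex by the three lines theorem applied to
the $m$-th exterior power. So is
$\sum_j(\log s_j-\gamma)_+=\max_m\sum_{j\le m}(\log s_j-\gamma)$, and $\Psi$
is a positive superposition of these functions. Put $\omega(u)=e^{-t/u}$,
$\alpha_x=\omega(\hat M\hat M^*)_{xx}$ and
$\alpha'_x=\omega(\hat M^*\hat M)_{xx}$; the gradient of $\Psi$ at the origin
is $(\alpha,-\alpha')$. By (\ref{scale}), the value of $\Psi$ on
$e^\phi\hat Me^{-\phi}/\kappa\Lambda$ is at most $ne^{-T}\le1$. The tangent
plane inequality therefore gives
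\begin{equation}
\Psi(\hat M)\le1+\log(\kappa\Lambda)\sum_x\alpha_x
-\sum_x\phi(x)(\alpha_x-\alpha'_x).
\label{tangent}
\end{equation}

To evaluate the two sides, note that by (\ref{Mtilde}) and (\ref{wood})
\begin{equation}
\hat M=U_1\bigl(g\oplus\diag_{j>r}\eps_j^{-1}\bigr)U_1'^*+O(\lambda^{-10}),
\qquad g=\tfrac12+(R^{-1}+Y)^{-1}.
\label{hatM}
\end{equation}
Here $U_1,U_1'$ are within $O(\lambda^{-10})$ of the restrictions of $U,U'$,
and hence of isometries $\hat U,\hat U'$. Since $0\le R^{-1}\le2$, we have
$g^{-1}=\eps+O(\delta)$. It follows that the graph of $\hat M$ is the image of
the graph of $M_0=\hat U\diag(\eps_j^{-1})\hat U'^*$ under a linear map
$1+O(\lambda^{-10})$, however small the $\eps_j$ are. The orthogonal
projections on the two graphs differ by $O(\lambda^{-10})$, and their diagonal
blocks show that
$(1+\hat M\hat M^*)^{-1}=(1+M_0M_0^*)^{-1}+O(\lambda^{-10})$. As a function of
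$(1+u)^{-1}\in[0,1]$, $\omega$ has $C^2$ norm $O(\kappa^4)$, and so it is
operator Lipschitz with a constant of that order. Moreover, both
$\omega(\hat M\hat M^*)$ and $\omega(M_0M_0^*)$ have only $O(\kappa^4)$
eigenvalues above $e^{-T}$. Their difference thus has trace norm
$O(\kappa^8\lambda^{-10}+ne^{-T})=o(1)$. Consequently
\begin{equation}
\sum_x\Bigl|\alpha_x-\frac2n\,e_x^*\,e^{-tP_\psi^*P_\psi}(x,x)\,e_x\Bigr|\le1,
\end{equation}
and similarly for $\alpha'$, with $P_\psi P_\psi^*$ and $e'_x$.

By (\ref{count}) the sums of $\alpha$ and $\alpha'$ are $O(N)$. Making $\phi$
constant on each pair then costs $O(Nb)$ in (\ref{tangent}). After this the
two spin components add up to the supertrace, with an error $O(\kappa^5/K)$,
and (\ref{balance}) gives
\begin{equation}
\Psi(\hat M)\le CN\ell+CL\kappa^{5/2}T^C\le CN\ell ,
\end{equation}
because $\frac43+\frac52=4-\frac16$. This is the step that needs the field
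equation (\ref{EL}). On the other hand $\frac12E_1(t/s^2)\ge\log_+s$, and the
singular values of $g$ exceed $\frac12$. So (\ref{hatM}) gives
$\Psi(\hat M)\ge\log|\det g|-Cr\ge-\log|\det(R^{-1}+Y)|-Cr$. Since
$f(0)\det R\ge4^{-r}$ and $\det(1+Z\tilde M)=1+O(n\delta)$, eq.~(\ref{det})
yields
\begin{equation}
|f(0)\det(1+ZM)|\ge e^{-CN\ell}.
\label{point}
\end{equation}

\medskip
It remains to trade the point scatterers for a smooth real gauge field. Let
$S=\{x_1,\dots,x_m\}$ be a set of sites, and let $V_i$ be a matrix potential
supported within $1/4K$ of $x_i$. Denote by $\mathcal T_S(V_1,\dots,V_m)$ the
coefficient of $z_1\cdots z_m$ in $f(\sum z_iV_i)$. Only those chains of the
series (\ref{f}) in which no index is repeated contribute to it. They involve
$\tilde G$ only at distances of at least $1/2K$, so they make sense for
distributions. By (\ref{kernel}) and (\ref{split}), a chain of length $j$ is
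bounded by $\lambda^{Cj}$ times the product of the $H^{-4}$ norms of its
potentials, and there are at most $n^j$ such chains. For a suitable $C_1$,
independent of $\delta$, their sum is a matrix of norm at most $1$ whenever
$|z_i|\,\|V_i\|_{H^{-4}}\le\lambda^{-C_1}$. By Cauchy's inequality,
\begin{equation}
|\mathcal T_S(V_1,\dots,V_m)|\le\lambda^{C_1m}\prod_i\|V_i\|_{H^{-4}} .
\label{multi}
\end{equation}
We now fix $\delta$ so that $4n\delta\lambda^{C_1}\le1/\lambda$.

Let $\mathcal T_S^0$ be the value of $\mathcal T_S$ on the point potentials
$V_x=\frac2ne'_xe_x^*\delta_x$. Modulo the squares $z_x^2$, the series
$Y(\sum z_xV_x)$ is the matrix $Y$ of (\ref{det}) with $Z=\diag(z_x)$, and
$f=f(0)\det(1+RY)$. Comparing coefficients in (\ref{det}), we find for the
principal minors
\begin{equation}
f(0)\det M_{S'}=\sum_{S\subset S'}\mathcal T^0_S\,
\det\tilde M_{S'\setminus S}.
\end{equation}
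Expand (\ref{point}) in principal minors. As $\sum_{S'}n^{-|S'|}\le e$, where
$|S'|$ now counts sites, some $S'$ has
$(n\delta)^{|S'|}|f(0)\det M_{S'}|\ge e^{-CN\ell}$. As $\|\tilde M\|\le2$,
some $S\subset S'$, with $m$ sites, has
$(4n\delta)^m|\mathcal T_S^0|\ge e^{-CN\ell}$. In view of (\ref{multi}) and of
the choice of $\delta$,
\begin{equation}
m\le CN,\qquad|\mathcal T_S^0|\ge e^{-CN\ell}.
\end{equation}

Put $V_i(\zeta)=\chi_i(1-\Delta)^{-\zeta/2}V_{x_i}$, where the cutoff $\chi_i$
equals $1$ near $x_i$ and vanishes beyond the distance $1/4K$. On the strip
$-1\le\operatorname{Re}\zeta\le k+6$ the norm of $V_i(\zeta)$ in
$H^{\operatorname{Re}\zeta-3}$ is at most $\lambda^{C_k}$. The function
$\mathcal T_S(V_1(\zeta),\dots,V_m(\zeta))$ is holomorphic there. It is
bounded by $e^{CN\ell}$, by (\ref{multi}), and its modulus is at least
$e^{-CN\ell}$ at $\zeta=0$. By the three lines theorem its modulus is at least
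$e^{-C_kN\ell}$ at some point with $\operatorname{Re}\zeta=k+6$, where
$\|V_i(\zeta)\|_{C^k}\le\lambda^{C_k}$. Apply Cauchy's inequality on a
polydisc whose radius is a large inverse power of $\lambda$. Since $m\le CN$,
it provides $V=\sum z_iV_i(\zeta)$ with $\|V\|_{C^k}\le\lambda^{-k}$ and
$|f(V)|\ge e^{-C_kN\ell}$.

The $\sigma_\mu$ span the complex $2\times2$ matrices, so
$V=-\lambda\sigma\cdot(a_1+ia_2)$ with $a_1,a_2$ real. The function
$f(-\lambda\sigma\cdot(a_1+\zeta a_2))$ is bounded by $1$ on the upper
half-disc of radius $2$, and its modulus is at least $e^{-C_kN\ell}$ at
$\zeta=i$. By the two constants theorem the same lower bound, with a larger
$C_k$, holds at some real $\zeta\in[-2,2]$. This proves (\ref{goal}), and with
it (ii).

\medskip
We turn to random fields. Fix a ball $\mathcal A$ in $C^{k_0}$. Call
$A\in\mathcal A$ bad if
$\Gamma_\lambda(A)>\kappa^4\cC(A)+C_2N\ell^2$, with $C_2$ a large constant.
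Let $\Xi$ be an auxiliary gaussian one-form with covariance
$(1-\Delta)^{-s_0-3}$, and let $\zeta$ be independent and uniform in
$[-\lambda^{-4},\lambda^{-4}]$. Except with probability $O(\lambda^{-2})$, we
have $\|\Xi\|_{H^{s_0}}\le\lambda$ and $|\zeta|\ge\lambda^{-6}$.

Consider first a fixed $A$ within unit distance of $\mathcal A$. Take $a$ from
(\ref{goal}), with $k$ so large that $\|a\|_{H^{s_0+3}}\le\lambda^{-9}$. We
use Cartan's estimate \cite{Levin}: if $F$ is holomorphic and $|F|\le1$ in the
disc of radius $6\varrho$, then $\log|F|\ge C\log(1/\theta)\log|F(0)|$ in the
disc of radius $\varrho$, outside discs whose radii add up to at most
$\theta\varrho$, for any $\theta\le1/2$. Apply it to
$F(\zeta)=f(-\lambda\sigma\cdot(a+\zeta\Xi))$ with $\theta=\lambda^{-2}$. By
(\ref{dual}), $\cC$ is locally Lipschitz in $C^1$. So (\ref{upper}) shows that
$A+a+\zeta\Xi$ is bad with probability $O(\lambda^{-2})$.

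By the Cameron--Martin formula, a shift of $H^s$ norm $\theta$ changes a
gaussian law of covariance $(1-\Delta)^{-s}$ by at most $\theta$ in total
variation. Shifting $\Xi$ by $a/\zeta$, we see that $A+\zeta\Xi$ is also bad
with probability $O(\lambda^{-2})$. Now let $A$ be random as in (iii). By the
same formula, the laws of $A+\zeta\Xi$ and of $A$ differ by $O(\lambda^{-2})$.
Hence $A$ itself is bad with probability $O(\lambda^{-2})$. The
Borel--Cantelli lemma, applied to an increasing sequence of balls, gives
(\ref{iii}). Lastly, $q$ at a given point is a non-zero polynomial in a
non-degenerate gaussian vector. Thus $q\not\equiv0$, and $\cC(A)>0$, with
probability one. This completes the proof of (iii).

\medskip
The words ``with probability one'' cannot be omitted. Take the parallel fields
of \cite{SS}, with $F_{12}=B>0$ uniform, but let $F_{03}=E\cos2\pi x_0$, with
$A_0=0$ and spinors antiperiodic in $x_0$. The variables separate. The higher
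Landau levels have eigenvalues of at least $2\lambda B$ and contribute
$O(\lambda^2\ell)$. The lowest level gives $\lambda B/2\pi$ copies of the
Schwinger model \cite{Sch2}, each with action
$(\lambda^2/2\pi)\int F_{03}(-\Delta)^{-1}F_{03}$ plus a constant. Therefore
\begin{equation}
\Gamma_\lambda=\frac{BE^2}{32\pi^4}\,\lambda^3+O(\lambda^2\log\lambda),
\end{equation}
which is consistent with (i). Yet by (ii) a perturbation smaller than any
prescribed power of $\lambda$ lowers the action to $\cC\lambda^{8/3}$ at
leading order, where by (\ref{dual})
\begin{equation}
\cC=\frac34(3\pi^2)^{1/3}\Bigl|\frac{EB}{4\pi^3}\Bigr|^{4/3}
\int_0^1|\sin2\pi x|^{4/3}dx .
\end{equation}
A solvable background can thus have a different exponent from a typical one.

The constant in (\ref{dual}) admits an independent, heuristic check. The
quantity $|\nabla\psi|^4/12\pi^2$ is the pressure of a free massless Dirac gas
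at chemical potential $|\nabla\psi|$. So (\ref{dual}) is the least action for
a Fermi sea to carry the axial charge from the places where the anomaly
creates it to those where it is absorbed. At a distance $\varrho$ from a small
lump of topological charge $Q$ one has $|J|=Q/\pi^2\varrho^3$, and the action
per unit of $\log\varrho$ is $\frac12(3Q)^{4/3}$. This should be the dimension
of the lightest operator containing $Q$ fermions of each Weyl species
\cite{KMPR}. Filling the levels of energy $j+\frac32$ and degeneracy
$(j+1)(j+2)$ on the three-sphere gives just that value at large $Q$.

In summary, the massless lagrangean of uniform fields does not give the leading
strong field behavior once $\vec E\cdot\vec B$ changes sign. The determinant
is then at most $\exp[-(\cC+o(1))\lambda^{8/3}]$ with $\cC>0$, a decay which
no charge renormalization can offset. For zero total charge this is the exact
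rate for almost every field. For non-zero total charge we have proved only the
bound (i). Its sharpness in those sectors, and the continuation of the result
to Minkowski space-time, remain open.

\end{document}
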